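# Advective entropy transport limited by sonic flow in a unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles and entropy flow between two unitary Fermi gases at a rate that saturates with bias. Each particle carries about one $k_B$ through a channel whose equilibrium entropy per particle is a thousand times smaller. This effect has been attributed to superfluidity and a breakdown of hydrodynamics, and it is so far described only by fitted models. Here, we show that ideal hydrodynamics produces such transport when the channel is not assumed to be isothermal. The gas is heated by compression, stays normal and chokes at the speed of sound. This yields a single driving force, a geometry-independent entropy per particle and a saturation current proportional to the mode number and the equilibrium gap. We then derive an upper limit on the entropy current that also covers ideal two-fluid flows with counterflow. In a deep channel the limit is sharp and is reached by a normal fluid, whose energy per particle equals its chemical potential. The corresponding entropy per particle is universal, $1.14(2)\,k_B$, while the measured value is $1.18(3)\,k_B$. Superfluidity cannot raise this limit, and Andreev reflection between gapped few-mode leads falls short of the data by six orders of magnitude.

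---

How fast entropy can pass through a narrow channel is a basic question for quantum fluids and for the devices made from them. For independent particles the answer is set by the temperature and the number of modes [1]. A strongly interacting fluid can also carry entropy with its own motion, and ultracold Fermi gases allow this current to be measured directly [2–4].

Fabritius *et al.* [4] found that transport between two unitary Fermi gases follows

$$
I_N=I_{\rm exc}\tanh\frac{\Delta\mu+\alpha_c\Delta T}{\sigma},\qquad I_S=\alpha_cI_N+G_T\frac{\Delta T}{T}. \tag{1}
$$

They measured $\alpha_c=1.18(3)\,k_B$ for all channel widths and $G_T\to0$ in the narrowest channel. The current $I_{\rm exc}$ followed $n_m\Delta/h$, where $n_m$ is the number of occupied modes and $\Delta$ the equilibrium gap. Since a channel at the reservoir temperature would hold only $7\times10^{-4}k_B$ per particle, they concluded that hydrodynamics fails there.

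Later measurements showed that $\alpha_c$ depends on the reservoirs alone [5]. Andreev transport has since been calculated for weakly interacting superfluids [6,7], but Ref. [6] finds no proportionality between the two currents and Ref. [7] leaves the unitary regime open. A recent predictive description is a neural network trained on the data [8].

In this work, we derive the advective part of Eq. (1), up to the shape of the sigmoid, from the equations of an ideal fluid. We then determine the largest entropy current that such a fluid, normal or superfluid, can carry. The mechanism is that of the de Laval nozzle [9], which has been considered for one-dimensional Fermi gases [10] and Dirac electrons [11]. It is elementary that a fluid advects its own entropy. To our knowledge, the account of the gated channel, the two-fluid limit and its universal optimum are new. We set $k_B=1$ in equations.

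We begin with the equation of state (EoS). Scale invariance fixes the enthalpy per particle $w$, the density $n$ and the pressure $P$ in terms of one function $\xi$ of the entropy per particle $s$:

$$
w=\mu+Ts=\xi(s)E_F,\qquad n=a(s)\,w^{3/2},\qquad P=\tfrac25nw,\qquad a(s)=\frac{(2m)^{3/2}}{3\pi^2\hbar^3\,\xi(s)^{3/2}}. \tag{2}
$$

Here $E_F=k_BT_F$ is the local Fermi energy and $m$ the atomic mass. The ratios $T/T_F$, $T/w$ and $q=\mu/T$ depend only on $s$. The gas is superfluid for $s<s_c=0.73(13)$ [12].

An ideal flow conserves $s$ rather than $T$. Gas that enters an attractive gate potential with $s=1.18$ is therefore heated in proportion to $w$ and remains normal, however deep the gate. It is in local equilibrium everywhere and solves Landau's equations with zero superfluid density. The argument against hydrodynamics in Ref. [4] thus excludes only flows in which the channel stays near the reservoir temperature.

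In a first step, we solve for the steady flow through a slender channel with a single throat (Methods, Supplementary Section 1). The source $L$ is the reservoir at higher pressure, and it supplies normal gas with $s=s_L$. The biases enter through the force

$$
F=w_L\left[1-(P_R/P_L)^{2/5}\right],
$$

which equals $\Delta\mu+s_L\Delta T$ to first order. At any bias, the particle current is

$$
I_N=\begin{cases}n_LA\,(1-F/w_L)^{3/2}\sqrt{2F/m}, & F\le\sigma,\\[2pt] I_{\rm exc}, & F\ge\sigma,\end{cases} \tag{3}
$$

where $A$ is the exit area and $\sigma$ is the smallest force at which the two expressions agree. For $F\ge\sigma$ the throat is sonic, and a further increase of the bias only moves a shock downstream of it. For a wide exit, $\sigma\simeq mI_{\rm exc}^2/(2n_L^2A^2)$. Saturation can therefore occur at biases far below $T$ without any phase coherence.

The entropy balance is

$$
-\dot S_L=s_LI_N,\qquad I_S=s_LI_N+\tfrac12\dot S,\qquad \dot S=I_N\frac{\Delta\mu+s_L\Delta T}{T_R}, \tag{4}
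$$

where $I_S=-\tfrac12\,d(S_L-S_R)/dt$ is the apparent current of Ref. [4] and $S=S_L+S_R$. Equations (3) and (4) have the structure of Eq. (1), with $\alpha_c=s_L$ for every channel and $G_T=0$. The flow stops when the pressures are equal, in general at $\Delta T\ne0$. This gives a line of non-equilibrium steady states like the observed one [2,4,8].

For a harmonic throat with frequencies $\omega_x,\omega_z$ and potential $V_0$ on its axis, the saturation current is

$$
I_{\rm exc}=\frac{40\sqrt5}{81}\,\xi(s_L)^{-3/2}\,\frac{n_mb}{h},\qquad b=w_L-V_0,\qquad n_m=\frac{b^2}{2\hbar^2\omega_x\omega_z}. \tag{5}
$$

For a deep gate, $b$ approaches the equilibrium local chemical potential $\mu_c=\mu_L-V_0$, and $n_m$ is the semiclassical mode count. With the measured $s_L=1.18$ and the ratio $\Delta/\mu_c\approx1.28$ [13], Eq. (5) gives

$$
I_{\rm exc}\approx1.5\,n_m\Delta/h .
$$

This reproduces the observed scaling with a prefactor of the right size. It also explains how the equilibrium gap can set the current in a channel that is not in that equilibrium state: at unitarity, $\Delta$ is simply proportional to $\mu_c$.

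In a second step, we ask which $s_L$ transports entropy fastest. The answer needs no assumption on the geometry. By Eq. (2), the ideal equations of the normal gas are invariant under multiplying $n$ and $P$ by a common factor (Supplementary Section 2). At fixed reservoir enthalpies and pressure ratio, every three-dimensional steady flow fed by the source therefore obeys

$$
-\dot S_L\propto g(s_L),\qquad g(s)=s\,\xi(s)^{-3/2}. \tag{6}
$$

Gas with more entropy per particle is also more dilute at a given enthalpy. We prove that $g$ has exactly one maximum, at the state in which the energy per particle equals the chemical potential:

$$
\frac EN=\mu\quad\Longleftrightarrow\quad s=\frac{2\mu}{3T}.
$$

The published EoS [14] locates this state at

$$
s_{\rm opt}=1.14(2)\,k_B,\qquad T/T_F=0.24,\qquad g_{\rm opt}=2.03 . \tag{7}
$$

It lies in the normal phase, and the measured $\alpha_c$ is equal to it within about one standard deviation. We do not claim that the dynamics select this state. Equation (4) gives $\alpha_c=s_L$, and $\alpha_c$ does vary with the reservoir entropy [5]. Equation (7) says that the experiment operates at the broad optimum of advective transport.

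A superfluid might be expected to do better, since its normal component can move independently of the condensate. Our main result bounds the entropy current in this case too. We consider steady solutions of Landau's ideal two-fluid equations in an arbitrary potential $V(\mathbf r)$. We assume that counterflow does not reduce the normal density at fixed $n$ and $s$ (Methods). Then, for every surface $\Sigma$ separating the reservoirs,

$$
-\dot S_L\le\int_\Sigma J_S\,dA,\qquad 
J_S=\frac{\sqrt3\,m}{4\pi^2\hbar^3}\ \sup_{s:\ \mu_L+T_Ls>V}\ g(s)\left[\mu_L-V+\frac{T_Ls}{x_n(s)}\right]^2 . \tag{8}
$$

Here $x_n(s)$ is the equilibrium normal fraction, equal to one for $s\ge s_c$. The proof is in Supplementary Section 3.

When $T_L/(\mu_L-V)$ is positive and below a finite threshold, the supremum is attained only in the normal phase. Every superfluid state then carries strictly less entropy than the best normal one. For a flat throat, the slender flow of Eq. (3) with a suitable inlet reaches Eq. (8), so the bound is sharp. As $T_L/(\mu_L-V)\to0$, the maximiser tends to $s_{\rm opt}$ and

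$$
J_S\to0.089\,k_B\,\frac{m(\mu_L-V)^2}{\hbar^3}. \tag{9}
$$

For a deep harmonic throat, the integrated limit is

$$
-\dot S_L\le2.35\,k_B\,\frac{n_m\mu_c}{h}\,\bigl[1+O(T_L/\mu_c)\bigr]. \tag{10}
$$

The slender solution reaches 96% of this value, and the reported current is roughly two thirds of it. The limit is set by the depth of the gate and stays finite as the reservoirs are cooled. It therefore exceeds the ballistic scale $n_mk_B^2T/h$ by a factor of order $\mu_c/k_BT$.

This comparison also bears on the suggestion that multiple Andreev reflection could explain the data [4]. We apply Pendry's argument [1] to a Bogoliubov lead that reaches the contact through $M$ orbital channels (Methods). For any contact and any bias,

$$
-\dot S_L\le\frac{MT}{h}\,\min\left\{\frac{\pi^2}{3},\ 4\left(1+\frac\Delta T\right)e^{-\Delta/T}\right\}. \tag{11}
$$

The fit of Ref. [4] implies $-\dot S_L\approx18\,n_mT/h$ at $\Delta/T\approx17$. For $M=n_m$, this is five times the gapless limit and more than $10^6$ times the gapped one. No such theory with thermal leads can reproduce the measurement, whatever the transparency, the ratio $\Delta/\mu$ or the interactions inside the contact.

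The hydrodynamic solution escapes Eq. (11) because its channel is hot. On the axis of the throat, $k_BT=0.30\,b$ for $s_L=1.18$. With the parameters of Ref. [4], this is up to about $0.4\,\mu$K, four times the reservoir temperature. Local thermometry during transport would test this prediction directly. The solution also predicts that saturation persists with normal reservoirs as long as the flow is nearly ideal, and that all the entropy produced appears in the drain. The slow filling of the gated region reported in Ref. [4] is qualitatively what one expects if compressed gas cools.

These results hold within ideal hydrodynamics, and we have not shown that the experiment is in that regime. The narrowest channel holds only a few modes, and the trapped reservoirs are not uniform, so $s_L$ is an input. We neglect viscosity and heat conduction. We therefore obtain neither $G_T$ nor the linear part of the hyperbolic tangent, and the hot channel requires advection to outpace conduction. Equation (5) also predicts that, at fixed $b$, the current falls by about a third between $s_L=1.0$ and $1.5$. Ref. [5] reports little dependence on the reservoir entropy, so this point needs a closer comparison. Finally, signatures of phase slips have been seen in a related geometry [15], and our normal solution does not describe that regime.

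In summary, a saturating entropy current of about one $k_B$ per particle requires neither superfluidity nor a failure of local equilibrium. It follows from the choked flow of a scale-invariant gas heated by compression. The same equations place a sharp limit on entropy transport through a deep channel. A normal fluid at the universal entropy $1.14\,k_B$ per particle reaches this limit, and ideal superflow cannot exceed it.

## Methods

**Slender-channel model.** We use the quasi-one-dimensional description of gas dynamics [9]. The velocity $v$ along $y$ and the entropy $s$ are uniform over each cross-section. The potential is convex in $(x,z)$ at each $y$ and may include hard walls. Both ends are flat, with $V=0$, and the exit has area $A$.

Gas enters isentropically from rest. A shock is a short region that conserves the particle, momentum and energy currents and does not lower $s$. A subsonic jet leaves at the pressure $P_R$ and thermalises in the drain. A supersonic exit is allowed when $P_R$ does not exceed the pressure behind a shock placed at the exit.

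**Two-fluid flows.** Equation (8) rests on two assumptions.

1. Between the source and $\Sigma$, the flow is steady and obeys the ideal equations, with shocks allowed in normal regions. Each streamline of the normal velocity that leaves the source starts at rest and in equilibrium. It is either normal from the start, or starts in vortex-free superfluid connected to the source. In the second case it may turn normal, with continuous fields, where $s$ reaches $s_c$.
2. At fixed $n$ and $s$, the normal density is a non-decreasing function of the counterflow speed. This includes the usual form of Landau's theory, in which it is independent of that speed.

Sharpness further uses that $x_n$ is continuous and positive, with the phonon laws $s\propto(T/T_F)^3$ and $x_n\propto(T/T_F)^4$ at low temperature [16].

**Bogoliubov leads.** In a mean-field lead, $H-\mu N$ is a sum of quasiparticle energies $E\ge\Delta$, and pairs exchanged with the condensate do not contribute to it. The heat drawn from the lead, $-T\dot S_L$, is the quasiparticle energy flux towards the contact minus the flux returning from it. The returning flux is non-negative. The incident flux is thermal, with at most two branches per spin and orbital channel. Hence

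$$
-T\dot S_L\le\frac{4M}{h}\int_\Delta^\infty\frac{E\,dE}{e^{E/T}+1}.
$$

Setting $\Delta=0$, or bounding the Fermi function by $e^{-E/T}$, gives Eq. (11). A phonon branch would add at most $\pi^2T/6h$ to its right-hand side.

**Experimental parameters.** Ref. [4] gives $T\approx95$ nK, $\Delta/T\approx17$ and $\sigma\approx7$ nK. The ratios $\Delta/E_F=0.46$ and $\mu/E_F=0.36$ [13] then give $\mu_c\approx1.3\,\mu$K. This value refers to the most degenerate point, and Ref. [4] counts modes discretely, so our comparisons of prefactors are approximate.

For $G_T=0$, Eq. (1) implies $-\dot S_L=I_S-\dot S/2=I_N(\alpha_c-F/2T)$, with $F=\Delta\mu+\alpha_c\Delta T$. At $F=3\sigma$ this is $1.07\,I_{\rm exc}\approx18\,n_mT/h$.

## Supplemental Information

### 1. Current through a slender channel

The energy per particle carried by the flow, $w+V+mv^2/2=w_L$, is conserved, also across shocks. With $\epsilon=w_L-mv^2/2$, Eq. (2) gives

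$$
I_N=a(s)\,\phi(y,v),\qquad \phi=vW(y,\epsilon),\qquad W=\int(\epsilon-V)_+^{3/2}\,dx\,dz. \tag{S1}
$$

Since $V$ is convex in $(x,z)$, the integrand is jointly log-concave in $(\epsilon,x,z)$. Marginals of log-concave functions are log-concave [17], so $\ln W$ is concave in $\epsilon$. It is also increasing, and $\epsilon$ is concave in $v$. Hence $\ln\phi$ is strictly concave in $v$.

The function $\phi$ vanishes at $v=0$ and at the largest allowed $v$. It therefore has one maximum $J(y)$, the sonic point, which separates a subsonic branch from a supersonic one. By a single throat we mean that $\phi$ is continuous and that $J(y)$ strictly decreases to a minimum at $y_*$ and then strictly increases. We define

$$
I_{\rm exc}=a(s_L)J(y_*).
$$

The flow starts on the subsonic branch with $s=s_L$. We show below that shocks lead only from the supersonic to the subsonic branch. Equation (S1) then requires $I_N\le I_{\rm exc}$, and the flow can become supersonic only at $y_*$ with $I_N=I_{\rm exc}$.

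**Subsonic flow.** If $I_N<I_{\rm exc}$, the flow is isentropic throughout. At the exit, $P\propto w^{5/2}$ and $P=P_R$ give $w=w_L-F$, so $mv^2/2=F$. This is the first line of Eq. (3). It increases with $F$ up to the sonic value $F=w_L/4$. Since $J$ is larger at the exit than at $y_*$, it reaches $I_{\rm exc}$ at some $\sigma<w_L/4$. Such flows therefore exist exactly for $F<\sigma$. We call the exit pressure at $F=\sigma$ $P_\sigma$.

**Shocks.** Let $Z=\tfrac25\int(\epsilon-V)_+^{5/2}dx\,dz$, so that $\partial_\epsilon Z=W$. The momentum current is $\int(P+mnv^2)\,dx\,dz=I_N\Pi$, with

$$
\Pi=mv+\frac Z\phi,\qquad d\Pi=Z\,d\!\left(\frac1\phi\right)\quad\text{at fixed }y. \tag{S2}
$$

The second relation uses $dZ=-m\phi\,dv$. Thus $\Pi$ decreases from infinity along the subsonic branch and increases along the supersonic one. Each supersonic velocity $v_1$ has exactly one subsonic partner $v_2$ with the same $\Pi$.

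At equal $\phi$, the subsonic branch has the larger $\epsilon$ and hence the larger $Z$. Integrating Eq. (S2) from the sonic point along both branches gives $\phi(v_2)>\phi(v_1)$. By Eq. (S1), $a$ decreases in the jump from $v_1$ to $v_2$. Since $\xi$ increases with $s$, the entropy rises. The reverse jump is forbidden.

**Choked flow.** Take $I_N=I_{\rm exc}$ and place a shock at $y_s>y_*$. Because $J$ increases beyond $y_s$, the subsonic branch continues to the exit. There

$$
P=\frac{2I_{\rm exc}}{5Av}\left(w_L-\tfrac12mv^2\right),
$$

which decreases with $v$. The shock has lowered $a$ and therefore raised the subsonic exit velocity. Every choked flow thus has $P_R\le P_\sigma$.

The exit pressure depends continuously on $y_s$ and tends to $P_\sigma$ as $y_s\to y_*$. Moving the shock to the exit therefore covers every pressure down to the one at which a supersonic exit becomes allowed. Choked flows exist exactly for $F\ge\sigma$, which completes Eq. (3). Since $s\ge s_L>s_c$ throughout, all these flows are normal.

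**Entropy balance.** The energy current is $w_LI_N$. The first law for each reservoir gives

$$
T_L\dot S_L=-(w_L-\mu_L)I_N,\qquad T_R\dot S_R=(w_L-\mu_R)I_N .
$$

With $w_L=\mu_L+T_Ls_L$, these are Eq. (4). The first-order form of $F$ follows from $dP=n(d\mu+s\,dT)$ and $P=2nw/5$.

**Harmonic throat.** Here

$$
W=\frac{4\pi}{5m\omega_x\omega_z}\left(b-\tfrac12mv^2\right)^{5/2}.
$$

The product $vW$ is largest at $mv^2/2=b/6$, which gives Eq. (5). On the axis, $w=5b/6$, so $T=5b/[6(q+s_L)]$.

### 2. Optimal entropy per particle

The energy density of the normal gas is $3P/2$. In the variables $(n,\mathbf v,P)$, the conservation laws for particles, momentum and energy are therefore homogeneous of degree one in $(n,P)$, in any potential. The entropy is an increasing function of $P/n^{5/3}$, so the entropy condition at shocks is also preserved by $(n,P)\to\Lambda(n,P)$. This is a special case of the substitution principle of gas dynamics [18].

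The map leaves $\mathbf v$, $w=5P/2n$ and $P_R/P_L$ unchanged, and it sends $\xi\to\Lambda^{-2/3}\xi$ and $I_N\to\Lambda I_N$. Hence $I_N\propto\xi(s_L)^{-3/2}$ as long as the gas stays normal. Together with $-\dot S_L=s_LI_N$, this proves Eq. (6).

The energy per particle is $\tfrac35\xi E_F$, and its derivative with respect to $s$ at fixed $n$ is $T$. Thus $\xi'/\xi=5T/3w$, and

$$
\frac{d\ln g}{ds}=\frac1s-\frac{5T}{2w}=\frac{T\,(2q-3s)}{2ws}. \tag{S3}
$$

At fixed pressure, $d\mu=-s\,dT$ and $ds=c_p\,dT/T$. Since $q$ depends only on $s$, thermodynamic stability gives

$$
\frac{dq}{ds}=-\frac{w}{Tc_p}<0 .
$$

So $2q-3s$ is strictly decreasing. It is positive as $s\to0$ and negative where $\mu=0$. It has exactly one zero, at which $g$ is maximal and $\mu=\tfrac32Ts=\tfrac35w=E/N$.

To locate the zero, write $f_n(q)=n\lambda_T^3$ and $f_P(q)=P\lambda_T^3/T$, where $\lambda_T$ is the thermal wavelength. Then

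$$
f_P'=f_n,\qquad s=\frac{5f_P}{2f_n}-q,\qquad \xi^{-3/2}=\frac{3\sqrt\pi}{8}\,\frac{f_n}{(q+s)^{3/2}} .
$$

Table S1 of Ref. [14] gives the following values, with errors below 1%:

| $q$ | −1.5 | −1 | −0.5 | 0 | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|---|---|---|
| $f_n$ | 0.5335 | 0.9444 | 1.6735 | 2.9049 | 4.821 | 7.54 | 11.15 | 15.60 |

The virial coefficients $b_2=0.530$ and $b_3=-0.291$ [19] give $f_P(-1.5)=0.493$. Simpson's rule then yields $f_P=1.490$, $4.509$ and $12.20$ at $q=-0.5$, $0.5$ and $1.5$. For $1\le q\le2$ we integrate the parabola through the last three entries, $f_n=11.15+8.06\,\delta+1.68\,\delta^2$ with $\delta=q-1.5$:

| $q$ | $f_n$ | $f_P$ | $s$ | $2q/3$ | $\xi^{-3/2}$ | $g$ |
|---|---|---|---|---|---|---|
| 1.00 | 7.54 | 7.56 | 1.507 | 0.667 | 1.26 | 1.903 |
| 1.50 | 11.15 | 12.20 | 1.235 | 1.000 | 1.64 | 2.024 |
| 1.62 | 12.14 | 13.60 | 1.179 | 1.080 | 1.72 | 2.032 |
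| 1.71 | 12.92 | 14.72 | 1.140 | 1.140 | 1.78 | 2.034 |
| 2.00 | 15.60 | 18.85 | 1.021 | 1.333 | 1.97 | 2.016 |

The zero is at $q=1.71$, well below the critical value $q_c\approx2.5$ [12]. A 1% error in $f_P/f_n$ shifts $s_{\rm opt}$ by $0.02$, which is the uncertainty quoted in Eq. (7).

### 3. Upper limit in two-fluid hydrodynamics

Let $\mathbf v_s$ and $\mathbf v_n$ be the two velocities, $\mathbf u=\mathbf v_n-\mathbf v_s$, and $x$ the local normal fraction. In the superfluid frame, the momentum density is $\mathbf p=mnx\,\mathbf u$. The energy density $E_0$ and the pressure obey [16]

$$
dE_0=\mu'dn+T\,d(ns)+\mathbf u\cdot d\mathbf p,\qquad dP=n\,d\mu'+ns\,dT+\mathbf p\cdot d\mathbf u .
$$

Throughout this section, $w$ denotes the *equilibrium* enthalpy of Eq. (2) at the local $n$ and $s$.

**Bernoulli integrals.** We recall two classical integrals of the steady equations. The superfluid equation of motion gives

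$$
\mu'+\tfrac12mv_s^2+V=\mu_L. \tag{S4}
$$

The momentum balance is

$$
\partial_k\!\left(mnv_{s,i}v_{s,k}+v_{s,i}p_k+p_iv_{n,k}\right)+\partial_iP+n\,\partial_iV=0 .
$$

Using particle conservation, $\nabla\times\mathbf v_s=0$ and Eq. (S4), it reduces to

$$
\partial_k(p_iv_{n,k})+p_k\,\partial_iv_{n,k}+ns\,\partial_iT=0 .
$$

We contract this with $\mathbf v_n$ and use $\nabla\cdot(ns\,\mathbf v_n)=0$. The result is $\mathbf v_n\cdot\nabla(T+\mathbf v_n\cdot\mathbf p/ns)=0$. Along a streamline from the source,

$$
T+\frac{mx}{s}\,\mathbf v_n\cdot\mathbf u=T_L. \tag{S5}
$$

**Scale invariance.** Under a dilation, $n$ and $ns$ scale with exponent 3, $\mathbf p$ with exponent 4 and $E_0$ with exponent 5. Euler's relation gives

$$
n(\mu'+Ts)=\tfrac53E_0-\tfrac43up .
$$

At fixed $n$ and $s$, assumption 2 implies $p(u')\le p(u)\,u'/u$ for $u'\le u$. Therefore

$$
E_0-\tfrac35nw=\int_0^pu'\,dp'=up-\int_0^up(u')\,du'\ge\tfrac12up .
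$$

Combining the last two relations,

$$
\mu'+Ts\ge w-\tfrac12mx\,u^2. \tag{S6}
$$

**Pointwise inequalities.** We add $s/x$ times Eq. (S5) to Eq. (S4) and use $v_s^2/2+\mathbf v_n\cdot\mathbf u=(v_n^2+u^2)/2$. With $x\le1$ and Eq. (S6),

$$
\mu_L-V+\frac{T_Ls}{x}=\mu'+\frac{Ts}{x}+\frac m2\left(v_n^2+u^2\right)\ge w+\frac m2v_n^2+\frac m2(1-x)u^2 .
$$

Assumption 2 also gives $x\ge x_n(s)$, so

$$
w+\tfrac12mv_n^2\le B(s)\equiv\mu_L-V+\frac{T_Ls}{x_n(s)}. \tag{S7}
$$

Adding instead $s$ times Eq. (S5) to Eq. (S4) gives

$$
\mu_L-V+T_Ls\ge w+\tfrac12m\left[xv_n^2+(1-x)v_s^2\right]>0, \tag{S8}
$$

which is the restriction on $s$ in Eq. (8).

On the normal part of a streamline, $x_n=1$. The quantity $w+mv_n^2/2+V$ is conserved there, and $s$ cannot decrease. The inequality $w+mv_n^2/2+V\le\mu_L+T_Ls$ holds where that part begins: at the source by equilibrium, or at $s=s_c$ by Eq. (S7). Equations (S7) and (S8) therefore hold along the whole streamline.

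**Entropy flux.** By Eq. (2), the entropy flux density is $ns|\mathbf v_n|=s\,a(s)\,w^{3/2}|\mathbf v_n|$. Under the constraint (S7), it is largest at $w=3B/4$ and $mv_n^2/2=B/4$. This gives

$$
ns|\mathbf v_n|\le\frac{\sqrt3\,m}{4\pi^2\hbar^3}\,g(s)B(s)^2\le J_S. \tag{S9}
$$

The entropy current along a stream tube never decreases. Tubes that return to the source without reaching $\Sigma$ thus bring back at least the entropy they removed. Tubes arriving from the drain, and thermalisation inside the source, only add entropy to it. Hence $-\dot S_L$ is at most the current carried by the remaining tubes at their first crossing of $\Sigma$. Integrating Eq. (S9) proves Eq. (8).

**The maximiser is normal.** Let $\mu_c=\mu_L-V>0$. For $s\ge s_c$, the function $gB^2=g(s)(\mu_c+T_Ls)^2$ increases up to $s_{\rm opt}$. It vanishes at large $s$, where $\xi\propto e^{2s/3}$. Its maximum over the normal phase is therefore attained at some $s_1\ge s_{\rm opt}$ and exceeds $g_{\rm opt}\mu_c^2$.

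For $s\le s_c$, Eq. (S3) gives $g(s)\le g(s_c)<g_{\rm opt}$. Hence

$$
\sqrt g\,B\le\sqrt{g(s_c)}\,\mu_c+CT_L,\qquad C=\sup_s\frac{s\sqrt{g(s)}}{x_n(s)} .
$$

The constant $C$ is finite, since $s^3/x_n^2\propto T/T_F$ in the phonon regime. All superfluid states lie strictly below the normal maximum when

$$
\frac{T_L}{\mu_c}<\frac{\sqrt{g_{\rm opt}}-\sqrt{g(s_c)}}{C}. \tag{S10}
$$

Moreover, $\sqrt g\,B/\mu_c$ differs from $\sqrt g$ by at most $CT_L/\mu_c$, uniformly in $s$. Since $g$ has a unique maximum, $s_1\to s_{\rm opt}$ as $T_L/\mu_c\to0$, and Eq. (9) follows.

**Sharpness.** Take a flat throat that satisfies Eq. (S10). Feed it from a wide inlet at the potential $\mu_L-T_Lq(s_1)$, where gas in equilibrium with the source has $s=s_1$. The choked flow of Section 1 then has $w+mv^2/2=B(s_1)$ and $w=3B/4$ at the throat. It makes Eq. (S9) an equality and has $-\dot S_L=s_1I_N$, so it attains Eq. (8).

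**Harmonic throat.** Here $dA=2\pi\,dV/(m\omega_x\omega_z)$, and $\mu_c$ denotes the value on the axis. For $V<\mu_L+T_Ls_c$, we use $\sqrt g\,B\le\sqrt{g_{\rm opt}}\,(\mu_L-V)_++CT_L$. For larger $V$, Eq. (S8) allows only normal states, whose contribution decays exponentially in $(V-\mu_L)/T_L$. Integration gives

$$
-\dot S_L\le\frac{2}{\sqrt3}\,g_{\rm opt}\,\frac{n_m\mu_c}{h}\,\bigl[1+O(T_L/\mu_c)\bigr],
$$

which is Eq. (10). The slender flow of Eq. (5) with $s_L=s_{\rm opt}$ reaches the fraction $20\sqrt{15}/81=0.956$ of the leading term.

**Dissipation upstream of the throat.** Assumption 1 can be dropped if the gas at a flat throat moves forward with a single uniform velocity, has uniform $s$, and carries negligible viscous and conductive fluxes there. The first and second laws for the steady region between source and throat then read

$$
\left(w+\tfrac12mv^2+V-\mu_L\right)I_N=-T_L\dot S_L\le T_Ls\,I_N .
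$$

This implies Eqs. (S7) and (S8), together with $-\dot S_L\le sI_N$. In that case Eq. (8) holds whatever phase slips, vortices, viscosity or heat conduction occur upstream.
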